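\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title[Characterization of Brownian Gibbsian line ensembles]{A short proof of the characterization of Brownian Gibbsian line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Matetski proved that the law of a Brownian Gibbsian line ensemble is determined by the finite-dimensional distributions of its top curve. We give a short proof of their theorem in its full generality. Translating the top $k$ curves by a common non-negative function $h$ gives an exact formula, in terms of these curves alone, for the probability that the gap between curves $k$ and $k+1$ exceeds $h$. The theorem follows by taking $h$ to be a sum of narrow tents. No couplings, discrete approximations or estimates are needed.
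\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{Section1}

\subsection{Gibbs measures}\label{Section1.1}
A Gibbs property prescribes the conditional law of one part of a random system given the rest. Sometimes this prescription can be run backwards, so that the law of the part reveals the law of what surrounds it. Here is a small example, which already contains the idea of this paper.

Let $Y$ be a real random variable, and suppose that, given $Y$, the variable $X$ is a standard Gaussian conditioned to exceed $Y$. Write $\phi$ for the standard Gaussian density. For $h \geq 0$ and a Borel function $F \geq 0$, a change of variables gives
$$\int_{y+h}^\infty F(z) \phi(z)\, dz = \int_y^\infty F(z+h)\, e^{-hz - h^2/2}\, \phi(z)\, dz.$$
Dividing by $\int_y^\infty \phi(z)\,dz$ and integrating $y$ against the law of $Y$, we get
\begin{equation}\label{Toy}
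\E \left[ F(X) \cdot \one\{ X - Y > h\} \right] = \E \bigl[ F(X+h) \cdot e^{-hX - h^2/2} \bigr].
\end{equation}
The right side does not involve $Y$. Hence the law of $X$ determines the joint law of $X$ and the gap $X - Y$, and with it the law of $(X,Y)$.

We are interested in the analogous situation for random curves. A {\em line ensemble} is a finite or infinite sequence $\CL = (\CL_1, \CL_2, \dots)$ of random continuous functions on an interval $\Lambda$. It has the {\em Brownian Gibbs property}, introduced by Corwin and Hammond \cite{CH}, if the curves are strictly ordered and any finite block of consecutive curves on a compact time interval is distributed, given everything else, as independent Brownian bridges conditioned to avoid one another and the two neighboring curves. The precise definition is in Section \ref{Section2.1}. Our purpose is to give a short proof of the following result.

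\begin{theorem}[Dimitrov and Matetski \cite{DM}]\label{ThmIntro}
Let $\CL^1$ and $\CL^2$ be line ensembles on the same interval, with the same finite or infinite number of curves, and suppose that both have the Brownian Gibbs property. If the top curves $\CL^1_1$ and $\CL^2_1$ have the same finite-dimensional distributions, then $\CL^1$ and $\CL^2$ have the same law.
\end{theorem}

\begin{remark}
The result of \cite{DM} is somewhat stronger, as it assumes only the {\em partial} Brownian Gibbs property. That is the version we prove, see Theorem \ref{ThmMain}.
\end{remark}

\begin{remark}
The best known example is the parabolic Airy line ensemble \cite{PS, CH}. By Theorem \ref{ThmIntro} it is the only $\N$-indexed Brownian Gibbsian line ensemble on $\R$ whose top curve has the law of $2^{-1/2}(\mathcal{A}_2(t) - t^2)$, where $\mathcal{A}_2$ is the Airy$_2$ process.
\end{remark}

The proof is the computation (\ref{Toy}), with the top $k$ curves in the role of $X$, the next curve in the role of $Y$, and a non-negative piecewise linear function in the role of $h$. We translate all $k$ curves by the same $h$. This does not affect the constraints among them, so the only constraint that changes is the one involving $\CL_{k+1}$. The outcome is Proposition \ref{PropMain}, which recovers $\CL_{k+1}$ in law from the curves above it. The recovery is explicit. For instance, for $t$ in the interior of $\Lambda$ and $x \geq 0$,
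\begin{equation}\label{Explicit}
\PP \left( \CL_1(t) - \CL_2(t) > x \right) = \lim_{\epsilon \downarrow 0} \E \left[ \exp \left( \frac{x}{\epsilon} \bigl( \CL_1(t - \epsilon) - 2 \CL_1(t) + \CL_1(t+\epsilon) - x \bigr) \right) \right].
\end{equation}

We now describe how this relates to earlier work. The induction on the number of curves, and the plan of detecting $\CL_{k+1}$ through observables of the top $k$ curves, are due to \cite{DM}. The observables used there are indicators of events $\{\CL_k(t) \leq x\}$, divided by their probabilities under non-intersecting bridges with no lower barrier on a shrinking time window. They detect the {\em height} of $\CL_{k+1}$, but only asymptotically, and one has to control a ratio of two probabilities that may both tend to zero. This is done with tail bounds for non-intersecting bridges and with the monotone couplings of \cite{CH}, which are in turn constructed from random walks. Dimitrov \cite{D} follows the same plan, with different observables, for a class of ensembles with soft interactions. Our observables detect the {\em gap} $\CL_k - \CL_{k+1}$, and they do so exactly, which is why nothing has to be estimated. Aggarwal and Huang \cite{AH} identify the Airy line ensemble, up to an affine shift, from much less information about the top curve, but their theorem is specific to that ensemble.

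The translation formula that we use is the classical one of Cameron and Martin \cite{CM}, and it has been applied to line ensembles before. Dauvergne \cite{Dau} compares the law of non-intersecting bridges with that of a deterministic translate, in the course of bounding the density of the Airy line ensemble against Wiener measure. Dauvergne and Syed \cite{DS} prove a Gaussian integration by parts formula for ensembles with soft interactions, and use it to compute an exponential moment of each gap in the KPZ line ensemble. Proposition \ref{PropMain} can be viewed as a relative of their formula, for a finite translation and a hard constraint. What we add is the observation that such an identity determines the whole joint law of the gap and the curves above it. We have not found this argument in the literature.

\subsection{Outline of the paper}
Section \ref{Section2} contains the definitions, the general form of the theorem and two textbook lemmas. The proof of the theorem is in Section \ref{Section3}, which also treats ensembles with different numbers of curves. To keep the paper self-contained, we prove the two lemmas in Section \ref{Section4}. No result of \cite{DM} is used.

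\section{Definitions, main result and basic lemmas}\label{Section2}

\subsection{Line ensembles and the (partial) Brownian Gibbs property}\label{Section2.1}
The definitions below are those of \cite{CH} and \cite{DM}. We write $\llbracket p, q \rrbracket = \{p, \dots, q\}$, and read $\llbracket 1, \infty \rrbracket$ as $\N$. Throughout, $\Sigma = \llbracket 1, N \rrbracket$ with $N \in \N \cup \{\infty\}$, and $\Lambda \subset \R$ is an interval with non-empty interior $\Lambda^\circ$. Spaces of continuous functions carry the topology of uniform convergence on compact sets and its Borel $\sigma$-algebra.

\begin{definition}
A {\em $\Sigma$-indexed line ensemble on $\Lambda$} is a random element $\CL$ of $C(\Sigma \times \Lambda)$. Its curves are $\CL_j = \CL(j, \cdot)$. It is {\em non-intersecting} if almost surely $\CL_i(t) > \CL_j(t)$ for all $i < j$ and $t \in \Lambda$.
\end{definition}

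For $a < b$ and $\vec{x}, \vec{y} \in \R^k$, let $\PP_{free}^{a,b,\vec{x},\vec{y}}$ be the law of $B = (B_1, \dots, B_k)$, where the $B_j$ are independent Brownian bridges with diffusion parameter $1$ from $(a, x_j)$ to $(b, y_j)$. The corresponding expectation is $\E_{free}^{a,b,\vec{x},\vec{y}}$.

\begin{definition}
Let $f > g$ be continuous functions on $[a,b]$, where $f \equiv \infty$ and $g \equiv -\infty$ are allowed, and put
$$A_{f,g} = \{ u \in C(\llbracket 1, k \rrbracket \times [a,b]) : f > u_1 > \cdots > u_k > g \mbox{ on $[a,b]$} \}.$$
If $f(a) > x_1 > \cdots > x_k > g(a)$ and $f(b) > y_1 > \cdots > y_k > g(b)$, we let $\PP_{avoid}^{a,b,\vec{x},\vec{y},f,g}$ be the measure $\PP_{free}^{a,b,\vec{x},\vec{y}}$ conditioned on $A_{f,g}$. This event has positive probability, since it is open and contains a $k$-tuple with the prescribed endpoints.
\end{definition}

\begin{definition}\label{DefBGP}
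A non-intersecting $\Sigma$-indexed line ensemble $\CL$ on $\Lambda$ has the {\em Brownian Gibbs property} if the following holds for every finite $K = \llbracket k_1, k_2 \rrbracket \subset \Sigma$ and all $a < b$ in $\Lambda$. Given the values of $\CL$ outside $K \times (a,b)$, the conditional law of $(\CL_{k_1}, \dots, \CL_{k_2})$ on $[a,b]$ is $\PP_{avoid}^{a,b,\vec{x},\vec{y},f,g}$, where
$$\vec{x} = (\CL_j(a))_{j \in K}, \qquad \vec{y} = (\CL_j(b))_{j \in K}, \qquad f = \CL_{k_1 - 1}|_{[a,b]}, \qquad g = \CL_{k_2+1}|_{[a,b]}.$$
Here $\CL_0 \equiv \infty$, and $\CL_{N+1} \equiv -\infty$ if $N < \infty$. If this is required only when $k_2 < N$, then $\CL$ has the {\em partial Brownian Gibbs property}.
\end{definition}

\begin{remark}\label{RemGibbs}
We will only resample the blocks $K = \llbracket 1, k \rrbracket$. Let $k < N$, let $X$ be the restriction of $\CL$ to $\llbracket 1, k \rrbracket \times [a,b]$, and let $\vec{x}, \vec{y}, g$ be as in Definition \ref{DefBGP}. The partial Brownian Gibbs property gives, for every Borel function $\Phi \geq 0$,
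\begin{equation}\label{Gibbs}
\E \left[ \Phi(X, g) \right] = \E \left[ \frac{\E_{free}^{a,b,\vec{x},\vec{y}} \left[ \Phi(B, g) \cdot \one\{ B \in A_{\infty, g} \} \right]}{\PP_{free}^{a,b,\vec{x},\vec{y}}(A_{\infty, g})} \right],
\end{equation}
where the inner expectation is over $B$ only. Indeed, the ratio is measurable in $(\vec{x}, \vec{y}, g)$ by Tonelli's theorem, because each $B_j$ is a linear function plus a bridge from $0$ to $0$. The two sides thus define probability measures on pairs $(u,g)$, and these agree on product sets by Definition \ref{DefBGP}. Under the Brownian Gibbs property, (\ref{Gibbs}) also holds for $k = N < \infty$, with $g \equiv -\infty$.
\end{remark}

\subsection{Main result}\label{Section2.2}
The next statement is \cite[Theorem 2.10]{DM}. It contains Theorem \ref{ThmIntro}.

\begin{theorem}\label{ThmMain}
Let $\CL^1$ and $\CL^2$ be $\Sigma$-indexed line ensembles on $\Lambda$ with the partial Brownian Gibbs property, and let $\PP_1$ and $\PP_2$ be their laws. Assume that
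$$\PP_1 \left( \CL^1_1(t_i) \leq x_i \mbox{ for $i \in \llbracket 1, m \rrbracket$} \right) = \PP_2 \left( \CL^2_1(t_i) \leq x_i \mbox{ for $i \in \llbracket 1, m \rrbracket$} \right)$$
for all $m \in \N$, all $t_1 < \cdots < t_m$ in $\Lambda$ and all $x_1, \dots, x_m \in \R$. Then $\PP_1 = \PP_2$.
\end{theorem}

It is also shown in \cite{DM} that the top curve detects the number of curves. This follows from the same argument.

\begin{corollary}\label{CorMain}
Let $1 \leq N_1 < N_2 \leq \infty$, and for $v \in \{1,2\}$ let $\CL^v$ be a $\llbracket 1, N_v \rrbracket$-indexed line ensemble on $\Lambda$. If $\CL^1$ has the Brownian Gibbs property and $\CL^2$ has the partial Brownian Gibbs property, then $\CL^1_1$ and $\CL^2_1$ do not have the same finite-dimensional distributions.
\end{corollary}

\subsection{Basic lemmas}\label{Section2.3}
We use two standard facts, neither of which involves the Gibbs property.

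\begin{lemma}\label{LemmaFD}
The law of a $\Sigma$-indexed line ensemble $\CL$ on $\Lambda$ is determined by the laws of the arrays $(\CL_j(t_i): j \in \llbracket 1, k \rrbracket, i \in \llbracket 1, m \rrbracket)$, where $k \in \Sigma$, $m \in \N$ and $t_1 < \cdots < t_m$ lie in $\Lambda^\circ$.
\end{lemma}

Let $h \in C([a,b])$ be linear on each interval of a partition $a = s_0 < \cdots < s_n = b$. For $\varphi \in C([a,b])$ and $u \in C(\llbracket 1, k \rrbracket \times [a,b])$ we set
$$\langle h, \varphi \rangle = \sum_{r = 1}^n \frac{(h(s_r) - h(s_{r-1})) (\varphi(s_r) - \varphi(s_{r-1}))}{s_r - s_{r-1}}, \qquad D_h(u) = \prod_{j = 1}^k e^{- \langle h, u_j \rangle - \langle h, h \rangle/2},$$
and we write $u \pm h = (u_1 \pm h, \dots, u_k \pm h)$. The second lemma is the Cameron--Martin formula for piecewise linear translations.

\begin{lemma}\label{LemmaCM}
If $h$ is as above and $h(a) = h(b) = 0$, then for all $\vec{x}, \vec{y} \in \R^k$ and Borel $\Psi \geq 0$,
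$$\E_{free}^{a,b,\vec{x},\vec{y}} \left[ \Psi(B - h) \right] = \E_{free}^{a,b,\vec{x},\vec{y}} \left[ \Psi(B) \cdot D_h(B) \right].$$
\end{lemma}

\section{Proof of Theorem \ref{ThmMain}}\label{Section3}
We begin with the analogue of (\ref{Toy}) for line ensembles and derive the theorem from it. The identity itself is proved in Section \ref{Section3.1}.

\begin{proposition}\label{PropMain}
Let $\CL$ be a $\Sigma$-indexed line ensemble on $\Lambda$ with the partial Brownian Gibbs property. Fix $1 \leq k < N$ and $a < b$ in $\Lambda$, and let $X$ be the restriction of $\CL$ to $\llbracket 1, k \rrbracket \times [a,b]$. Let $h \in C([a,b])$ be piecewise linear, with $h \geq 0$ and $h(a) = h(b) = 0$. Then for every Borel $F \geq 0$,
\begin{equation}\label{Key}
\E \left[ F(X) \cdot \one\{ \CL_k - \CL_{k+1} > h \mbox{ on $[a,b]$} \} \right] = \E \left[ F(X + h) \cdot D_h(X) \right].
\end{equation}
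In particular, the left side depends only on the law of the top $k$ curves.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemmaFD} it suffices to show, for each $k \in \Sigma$, that the top $k$ curves of $\CL^1$ and $\CL^2$ have the same law. For $k = 1$ this follows from the hypothesis and Lemma \ref{LemmaFD}. Assume it for some $k < N$.

Fix $t_1 < \cdots < t_m$ in $\Lambda^\circ$, and choose $a, b \in \Lambda$ with $a < t_1$ and $t_m < b$. For $v \in \{1,2\}$ put
$$V^v = (\CL^v_j(t_i): j \in \llbracket 1, k \rrbracket, i \in \llbracket 1, m \rrbracket), \qquad G^v = \CL^v_k - \CL^v_{k+1}.$$
Let $U \subset \R^{km}$ be Borel and let $x_1, \dots, x_m \geq 0$. For $\epsilon > 0$ so small that the intervals $[t_i - \epsilon, t_i + \epsilon]$ are disjoint and contained in $[a,b]$, define
\begin{equation}\label{Tents}
h_\epsilon(t) = \sum_{i = 1}^m x_i \cdot \max \left( 0, 1 - |t - t_i|/\epsilon \right).
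\end{equation}
By Proposition \ref{PropMain} and the induction hypothesis,
\begin{equation}\label{Equal}
\PP_1 \left( V^1 \in U, \ G^1 > h_\epsilon \mbox{ on $[a,b]$} \right) = \PP_2 \left( V^2 \in U, \ G^2 > h_\epsilon \mbox{ on $[a,b]$} \right).
\end{equation}
The function $G^v$ is almost surely continuous and positive. So if $G^v(t_i) > x_i$ for every $i$, then $G^v > h_\epsilon$ on $[a,b]$ for all small $\epsilon$. Otherwise this inequality fails for every $\epsilon$, because $h_\epsilon(t_i) = x_i$. Letting $\epsilon \downarrow 0$ in (\ref{Equal}), we get by bounded convergence
$$\PP_1 \left( V^1 \in U, \ G^1(t_i) > x_i \mbox{ for all $i$} \right) = \PP_2 \left( V^2 \in U, \ G^2(t_i) > x_i \mbox{ for all $i$} \right).$$
The sets $U \times \prod_{i} (x_i, \infty)$ form a $\pi$-system that generates the Borel $\sigma$-algebra of $\R^{km} \times (0,\infty)^m$. Hence $(V^v, G^v(t_1), \dots, G^v(t_m))$ has the same law for $v = 1$ and $v = 2$. Since $\CL^v_{k+1} = \CL^v_k - G^v$, so does the array of values of the top $k+1$ curves at $t_1, \dots, t_m$. Lemma \ref{LemmaFD} now completes the induction.
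\end{proof}

\begin{remark}
In the basic case $k = m = 1$, with a tent of height $x$ at $t$, we have $\langle h_\epsilon, h_\epsilon \rangle = 2x^2/\epsilon$ and $\langle h_\epsilon, \varphi \rangle = (x/\epsilon)(2\varphi(t) - \varphi(t - \epsilon) - \varphi(t + \epsilon))$. Taking $F \equiv 1$ in (\ref{Key}) and passing to the limit as above gives (\ref{Explicit}).
\end{remark}

\subsection{Proof of Proposition \ref{PropMain}}\label{Section3.1}
Let $\vec{x}, \vec{y}, g$ be as in Remark \ref{RemGibbs}, and regard them for the moment as fixed. Subtracting $h$ from all $k$ curves preserves their order, and $h \geq 0$. Therefore
$$\one\{ B - h \in A_{\infty, g} \} = \one\{ B_k - g > h \mbox{ on $[a,b]$} \} \cdot \one\{ B \in A_{\infty, g} \}.$$
Lemma \ref{LemmaCM}, applied to $\Psi(u) = F(u+h) \cdot \one\{u \in A_{\infty, g}\}$, thus reads
\begin{equation*}
\begin{split}
&\E_{free}^{a,b,\vec{x},\vec{y}} \left[ F(B) \cdot \one\{ B_k - g > h \mbox{ on $[a,b]$} \} \cdot \one\{ B \in A_{\infty, g} \} \right] \\
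&\hspace{4cm} = \E_{free}^{a,b,\vec{x},\vec{y}} \left[ F(B+h) \cdot D_h(B) \cdot \one\{ B \in A_{\infty, g} \} \right].
\end{split}
\end{equation*}
Divide both sides by $\PP_{free}^{a,b,\vec{x},\vec{y}}(A_{\infty, g})$ and take the expectation over $(\vec{x}, \vec{y}, g)$. By (\ref{Gibbs}), the two sides become the two sides of (\ref{Key}). All integrands are non-negative, so no integrability assumption is needed. \qed

\subsection{Proof of Corollary \ref{CorMain}}\label{Section3.2}
Suppose that the top curves have the same finite-dimensional distributions, and put $k = N_1$. The induction in the proof of Theorem \ref{ThmMain} shows that the top $k$ curves of $\CL^1$ and $\CL^2$ have the same law. Let $X^1$ and $X^2$ be their restrictions to an interval $[a,b] \subset \Lambda$, fix $t \in (a,b)$, and let $h$ be a tent of height $x \geq 0$ at $t$, as in (\ref{Tents}).

By the last sentence of Remark \ref{RemGibbs}, the proof of (\ref{Key}) applies to $\CL^1$ with $g \equiv -\infty$. For $F \equiv 1$ it gives $\E[D_h(X^1)] = 1$. Applying (\ref{Key}) to $\CL^2$, we find
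$$\PP \left( \CL^2_k(t) - \CL^2_{k+1}(t) > x \right) \geq \E \left[ D_h(X^2) \right] = \E \left[ D_h(X^1) \right] = 1.$$
This cannot hold for all $x \geq 0$, since $\CL^2_k(t) - \CL^2_{k+1}(t)$ is finite. \qed

\section{Appendix}\label{Section4}

\subsection{Proof of Lemma \ref{LemmaFD}}
Let $\mathcal{E}$ be the $\sigma$-algebra on $C(\Sigma \times \Lambda)$ generated by the evaluations at points of $\Sigma \times \Lambda^\circ$. For $k \in \Sigma$, $a < b$ in $\Lambda$, $r > 0$ and $w \in C(\Sigma \times \Lambda)$, the set of $u$ with $\sup_{\llbracket 1, k \rrbracket \times [a,b]} |u - w| < r$ lies in $\mathcal{E}$, because the supremum may be taken over rational times in $(a,b)$. These sets form a base of a separable metrizable topology, so every open set is a countable union of them. Thus $\mathcal{E}$ is the Borel $\sigma$-algebra. The events that depend on finitely many of the above evaluations form a $\pi$-system generating $\mathcal{E}$, and the lemma follows. \qed

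\subsection{Proof of Lemma \ref{LemmaCM}}
By independence we may assume $k = 1$. Write $B = \ell + R$, where $\ell$ is the linear interpolation of $B$ at $s_0, \dots, s_n$. The remainder $R$ is a concatenation of bridges from $0$ to $0$, and is independent of $\ell$. The vector $(B(s_1), \dots, B(s_{n-1}))$, which determines $\ell$, has density
$$\rho(z) = c \cdot \exp \left( - \sum_{r = 1}^n \frac{(z_r - z_{r-1})^2}{2(s_r - s_{r-1})} \right), \qquad z_0 = x_1, \quad z_n = y_1,$$
for a constant $c > 0$. Replacing $B$ by $B - h$ leaves $R$ and the endpoints unchanged, and changes this density to $\rho(z + \eta)$, where $\eta = (h(s_1), \dots, h(s_{n-1}))$. Expanding the squares shows that $\rho(z+\eta)/\rho(z) = D_h(u)$ for any path $u$ with $u(s_r) = z_r$ for $r = 0, \dots, n$. So the law of $B - h$ has density $D_h$ with respect to the law of $B$. \qed

\end{document}
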